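\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-1}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Convergence of the Virial Expansion for Anomalous Fermi Gases:\\ The Quantum Anomaly Correspondence Beyond Leading Order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Three-component fermions with a three-body contact interaction in one dimension have the same scale anomaly as two-component fermions in two dimensions. Their interaction pressures, contacts and bulk viscosities are known to be proportional at the first interacting order of the virial expansion. In this paper we control all higher orders. We prove that for both gases, at every temperature and binding energy, the virial expansion converges in a disk that does not shrink when the cutoff is removed. As part of the proof we show that the one dimensional gas is stable, with an energy bounded below linearly in the particle number. We then obtain its fourth virial coefficient as a series that converges at every coupling, and evaluate it in closed form through second order at weak coupling. The first correction to the correspondence depends on the binding energy, so no coupling-independent factor can make the mapping exact in the many-body problem.
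\end{abstract}

\maketitle

\section{Introduction}

A classical symmetry need not survive the regularization of a quantum theory. The best known example in cold atoms is the two dimensional gas with contact interactions. It is classically scale invariant \cite{Rosch}, but it acquires a scale through the energy $E_B$ of a two-body bound state \cite{Olshanii,Hofmann}.

The same anomaly occurs for three-component fermions in one dimension with a three-body contact interaction. Drut \emph{et al.} \cite{Drut} showed that the interaction shift of their third virial coefficient is proportional to that of the second coefficient in two dimensions. Maki and Ord\'o\~nez \cite{Maki}, using the method of Ref.~\cite{Nishida}, developed this into an ``anomaly correspondence'' that includes Tan's contact and the bulk viscosity. Their relations hold at the first interacting order in the fugacity $z$, and they asked whether the mapping remains exact when many-body effects matter. Since then, the fourth and fifth coefficients have been found in a semiclassical approximation that is linear in the coupling \cite{Czejdo}. The equation of state has also been computed by Monte Carlo \cite{McKenney}, where it was remarked that the exact mapping is tied to the lowest interacting sectors. In two dimensions the third coefficient is known numerically \cite{Ngam}.

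To turn a relation between virial coefficients into a relation between gases, one must control the rest of the series. Radii of convergence for contact interactions have been estimated numerically \cite{Shill,Hou}, but to our knowledge it has not been shown for either anomalous gas that the radius is nonzero. The standard theorems do not apply. Those of Refs.~\cite{Ginibre,Poghosyan} involve the classical stability constant of the potential, which diverges with the cutoff. Brydges and Federbush \cite{Brydges} use quantum stability, but they require it for $H_0+4V$, and multiplying an anomalous coupling by any fixed factor larger than one sends $E_B$ to infinity with the cutoff. Even the stability of the two dimensional gas was proved only recently, by Goto \cite{Goto}. That proof uses spin-reflection positivity for two components and does not cover the three-body interaction.

Our goal is to prove convergence for both gases, and then to decide whether the correspondence survives at the next order. The main new tool is an estimate on cluster weights that needs stability only at the physical coupling, up to a bounded rescaling of $E_B$, and that is insensitive to fermionic signs.

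In section \ref{sec:few} we define the models and state a few-body bound. We prove stability in section \ref{sec:stab} and convergence in section \ref{sec:conv}. Section \ref{sec:next} gives the first correction to the correspondence, and section \ref{sec:bulk} treats the bulk viscosity. We conclude in section \ref{sec:conc}.

\section{The Models and Their Few-Body Physics}
\label{sec:few}

We treat the two gases together. The dimension and the number of components are $(d,\nu)=(1,3)$ or $(2,2)$. We set $\hbar=m=1$, $\beta=1/T$ and $\lambda_T=\sqrt{2\pi\beta}$. The symbol $\kappa$ denotes a positive numerical constant that may change from line to line, and $\kappa_n$ may also depend on a particle number $n$.

As a regulator we use a lattice of spacing $a$:
\begin{equation}
H=\frac{1}{2a^2}\sum_{\langle xy\rangle,\sigma}(\psi^\dagger_{x\sigma}-\psi^\dagger_{y\sigma})(\psi_{x\sigma}-\psi_{y\sigma})+\frac{g}{a^2}\sum_x\prod_{\sigma=1}^{\nu}n_{x\sigma}.
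\label{eq:H}
\end{equation}
Every bond term is a nonnegative operator. The dispersion $\epsilon(k)=a^{-2}\sum_\mu(1-\cos k_\mu a)$ satisfies $2k^2/\pi^2\le\epsilon(k)\le k^2/2$ in the Brillouin zone. The spacing $a$ and all box sides run through powers of two. The coupling is fixed by
\begin{equation}
-\frac1g=I(E_B)-\frac{\xi}{\gamma_d},\qquad I(s)=\int_{[-\pi/a,\pi/a]^2}\frac{d^2q}{(2\pi)^2}\,\frac{1}{e(q)+s}.
\label{eq:g}
\end{equation}
For $d=1$ we have $e(q)=\epsilon(q_1)+\epsilon(q_2)+\epsilon(q_1+q_2)$ and $\gamma_1=2\pi\sqrt3$. For $d=2$ we have $e(q)=2\epsilon(q)$ and $\gamma_2=4\pi$.

The physical model has $\xi=0$ and a $\nu$-body bound state at energy $-E_B$. Since $I(E_B)-I(s)\to\gamma_d^{-1}\ln(s/E_B)$ as $a\to0$, a real $\xi$ replaces $E_B$ by $e^\xi E_B$ in the continuum. The contact operator is $\hat C=-\partial H/\partial\xi$, normalized as in Ref.~\cite{Maki}.

We use two kinds of walls. The Dirichlet Hamiltonian $H_A$ is the restriction of $H$ to states with all particles in the region $A$. The Neumann Hamiltonian of a box keeps only the sites and bonds inside the box.

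Consider $n$ particles in a box of side $L\ge a$ with either kind of wall, and let $-1\le\xi\le1$. Let $E_j$ and $E_j^0$ be the ordered eigenvalues with and without the interaction. If $L^{-2}\le s\le a^{-2}$ and $\ln(s/E_B)\ge\kappa_n$, then
\begin{equation}
0<\frac{1}{E_j+s}\le\frac{1}{E_j^0+s}+\frac{\eta}{\sqrt{s(E_j^0+s)}},\qquad \eta=\frac{\kappa_n}{\ln(s/E_B)}.
\label{eq:few}
\end{equation}
Moreover, in a fixed Dirichlet box $(H+s)^{-1}$ converges in norm as $a\to0$, and the limit defines the zero-range model. Both statements are proved in Appendix \ref{app:few}.

Eq.~(\ref{eq:few}) says that a fixed number of particles in a small box is almost free. It gives no control as $n\to\infty$, which is the subject of the next section.

\section{Stability of the Anomalous Gases}
\label{sec:stab}

Let $Z_n(\ell)$ be the $n$-particle partition function of a Neumann box of side $\ell=2^ja$, summed over the populations of the components. Put $\tau=\beta/\ell^2$.

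\emph{There are numerical constants $\kappa_0>0$ and $\tau_0$ such that, if $\ell^2E_B\le\kappa_0$, $\tau\ge\tau_0$ and $-1\le\xi\le1$, then for every $n\ge0$}
\begin{equation}
Z_n(\ell)\le\exp\left[-\frac{\tau}{5}\left(n-\nu-\frac12\right)\right].
\label{eq:box}
\end{equation}

The proof combines the Pauli principle in a Neumann box \cite{Dyson} with a recursion in the box size, of the kind Lundholm and Seiringer used for anyons \cite{Lundholm}.

We first take $n\le16$. Apply Eq.~(\ref{eq:few}) with $s=\ell^{-2}$, and choose $\kappa_0$ so small that $\eta\le1/20$. The scaled levels $e_j=\ell^2E_j$ and $e_j^0=\ell^2E^0_j$ then have three properties.

(i) All levels obey $e_j\ge-1/20$.

(ii) If $n>\nu$, two particles belong to the same component. With $m=\ell/a\ge2$ this gives $e_j^0\ge m^2[1-\cos(\pi/m)]\ge4$, while for $m=1$ there are no such states. Hence $1/(e_j+1)\le1/5+1/(20\sqrt5)<1/4$, so $e_j\ge3$.

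(iii) We have $e_j+1\ge\frac12(e_j^0+1)^{1/2}$. The scaled one-particle level with quantum numbers $\mathbf j\in\mathbb N_0^d$ is at least $2|\mathbf j|^2$. Therefore $\sum_je^{-e_j}\le\kappa$, uniformly in $a$ and $\ell$.

It follows that $Z_n\le\kappa e^{\tau/20}$ for $n\le\nu$, and $Z_n\le\kappa e^{-3(\tau-1)}$ for $\nu<n\le16$. The right side of Eq.~(\ref{eq:box}) is at least $e^{\tau/10}$ in the first case and at least $e^{-2.7\tau}$ in the second. A sufficiently large $\tau_0\ge5$ therefore gives Eq.~(\ref{eq:box}) for $n\le16$ and every allowed $\ell$.

For $n\ge17$ we use induction on the box size. A single site holds at most $\nu$ fermions, so $Z_n(a)=0$. For $\ell>a$, cut the box into $2^d$ boxes of side $\ell/2$ and drop the bonds between them, which lowers the Hamiltonian. The smaller boxes satisfy the hypotheses, with $\tau$ replaced by $4\tau$. Since $2^d(\nu+\frac12)\le10$,
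\begin{equation}
Z_n(\ell)\le\sum_{n_1+\dots+n_{2^d}=n}\ \prod_iZ_{n_i}(\ell/2)\le(n+1)^3e^{-4\tau(n-10)/5}.
\end{equation}
For $n\ge17$ we have $4(n-10)-(n-\nu-\frac12)\ge3n-37.5\ge3\ln(n+1)$. Together with $\tau\ge5$, this proves Eq.~(\ref{eq:box}).

Letting $\beta\to\infty$ bounds the ground state energy of a box. It is positive for $n>\nu$ and at least $-1/(10\ell^2)$ for $n=\nu$. For $n<\nu$ there is no interaction and it is nonnegative. Tiling space with the largest allowed boxes gives, for $a^2E_B\le\kappa_0$,
\begin{equation}
H\ge-\kappa E_BN.
\label{eq:stab}
\end{equation}
The one dimensional gas is therefore stable, uniformly in the cutoff. In two dimensions Ref.~\cite{Goto} already gives this energy bound with the sharp constant.

For the virial expansion we need the finite temperature form. From now on $\ell$ is the largest power of two with $\ell^2\le\min(\beta/\tau_0,\kappa_0/E_B)$, so that
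\begin{equation}
\tau\le\kappa(1+\beta E_B),
\label{eq:tau}
\end{equation}
and $a\le\ell$ is arbitrary. We divide space into cells of side $\ell$. With $z_1=\frac12e^{-\tau/2}$, Eq.~(\ref{eq:box}) gives $\sum_nz_1^nZ_n(\ell)\le2$. If $A$ is any union of $|A|$ cells, $H_A$ is bounded below by the sum of their Neumann Hamiltonians. Hence
\begin{equation}
\Tr_Ne^{-\beta H_A}\le 2^{|A|}z_1^{-N}.
\label{eq:ZA}
\end{equation}

\section{Convergence of the Pressure and Tan's Contact}
\label{sec:conv}

We can now state the main result. A prime on a virial coefficient denotes $E_B\,\partial/\partial E_B$.

\emph{There is a numerical constant $\kappa$ such that the following holds for both gases and all $\beta,E_B>0$. For $|z|<R=e^{-\kappa(1+\beta E_B)}$, the pressure and the contact density have limits as $L\to\infty$ and $a\to0$, in either order, and}
\begin{equation}
P=\frac{\nu T}{\lambda_T^d}\sum_{n\ge1}b_nz^n,\qquad
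\tilde C=\frac{\nu T}{\lambda_T^d}\sum_{n\ge\nu}b_n'z^n,\qquad |b_n|,\,|b_n'|\le R^{-n}.
\label{eq:main}
\end{equation}

Since $b_\nu$ grows as $e^{\beta E_B}$, the exponential form of $R$ in this bound cannot be improved, apart from the value of $\kappa$.

To cover the bulk viscosity as well, we work with a more general trace. For $0<t<\beta$ and complex $|\xi_1|,|\xi_2|\le1$, define
\begin{equation}
\mathcal Z(A)=\Tr\left[z^Ne^{-tH_A(\xi_1)}e^{-(\beta-t)H_A(\xi_2)}\right].
\end{equation}
For $\xi_1=\xi_2$ this is the grand partition function. As in Ref.~\cite{Brydges}, we decouple regions with Dirichlet walls. To each finite set $X$ of cells we assign the weight
\begin{equation}
w(X)=\sum_{A\subset X}(-1)^{|X|-|A|}\mathcal Z(A)=\sum_Nz^Nw_N(X).
\label{eq:w}
\end{equation}
Inclusion-exclusion gives $\mathcal Z(V)=\sum_{X\subset V}w(X)$. The trace $\mathcal Z$ factorizes over regions with no common face, so $w(X)$ factorizes over the connected components of $X$. Thus $\mathcal Z(V)$ is the partition function of a gas of connected sets, or polymers, that may not overlap or share a face. Also, $w_0(X)=0$ for nonempty $X$.

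The task is to show that $w(X)$ is exponentially small in $r=|X|$. In terms of world lines, $w_N(X)$ sums the histories that visit every cell of $X$. We cannot take absolute values of these histories, because stability relies on their signs. We therefore estimate the sum at the level of operators, in three steps.

\emph{Auxiliary spins.} Fix $N\ge1$ and attach a spin $\frac12$ to each cell $c\in X$. Let $Q$ project onto the states in which every cell with spin down is empty. On the range of $Q$, the operator $\mathcal H=QH_XQ$ equals $\bigoplus_{A\subset X}H_A$, where $A$ is the set of up spins. Let $|\pm\rangle=\bigotimes_c(|\!\uparrow\rangle\pm|\!\downarrow\rangle)/\sqrt2$. Then Eq.~(\ref{eq:w}) becomes
\begin{equation}
w_N(X)=2^r\Tr_N\langle-|U|+\rangle,\qquad U=e^{-t\mathcal H(\xi_1)}e^{-(\beta-t)\mathcal H(\xi_2)}Q.
\end{equation}

\emph{A similarity transformation.} Let $\chi_c$ be the smaller of $1$ and $\rho_c/\ell$, where $\rho_c$ is the maximum-norm distance from the sites of $c$ to the nearest particle. It is diagonal in the occupation numbers. Define
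\begin{equation}
F=\sum_{c\in X}\chi_c\sigma^x_c,\qquad\chi=\sum_{c\in X}\chi_c.
\end{equation}
Because $\chi_c=0$ when $c$ is occupied, $F$ flips only the spins of empty cells. It therefore commutes with $Q$, and it also commutes with the interaction. In the spirit of Combes and Thomas \cite{Combes}, we set $\mathcal H_h=e^{-hF}\mathcal He^{hF}$ and $U_h=e^{-hF}Ue^{hF}$ with $h>0$. Since $F|\pm\rangle=\pm\chi|\pm\rangle$,
\begin{equation}
\langle-|U|+\rangle=e^{-h\chi}\langle-|U_h|+\rangle e^{-h\chi}.
\end{equation}
A particle reduces $\chi_c$ below $1$ in at most $3^d\le9$ cells, so $\chi\ge r-9N$. In terms of the trace norm,
\begin{equation}
|w_N(X)|\le2^re^{-2h(r-9N)}\|U_h\|_1.
\label{eq:gain}
\end{equation}

\emph{The cost of the transformation.} Work in the eigenbasis of the occupation numbers and the $\sigma_c^x$, where $F$ is diagonal. A single hop changes at most nine of the $\chi_c$, each by at most $a/\ell$, so $|\Delta F|\le9a/\ell$. In the Hermitian part of $e^{-hF}H_Xe^{hF}$, each hopping element is multiplied by $\cosh(h\Delta F)$. Each row contains at most $4N$ such elements, of magnitude $1/(2a^2)$. The change in the kinetic energy thus has norm at most
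\begin{equation}
\frac{2N}{a^2}\left[\cosh\frac{9ha}{\ell}-1\right]\le\frac{2N}{\ell^2}\cosh9h.
\end{equation}
This bound does not depend on $a$. For small $\kappa_0$, Eq.~(\ref{eq:g}) also gives $\re g(\xi)\ge-|g(\xi)|\ge g(1)$. Writing $\re Y=(Y+Y^\dagger)/2$, we find on the range of $Q$
\begin{equation}
\re\mathcal H_h(\xi)\ge\mathcal H(1)-2N\ell^{-2}\cosh9h.
\end{equation}
For any matrix $Y$ and any unitarily invariant norm, $\|e^Y\|\le\|e^{\re Y}\|$ (Theorem IX.3.1 of Ref.~\cite{Bhatia}). We apply this to the two factors of $U_h$, after H\"older's inequality with Schatten exponents $\beta/t$ and $\beta/(\beta-t)$. With Eq.~(\ref{eq:ZA}) the result is
\begin{equation}
\|U_h\|_1\le e^{2N\tau\cosh9h}\sum_{A\subset X}\Tr_Ne^{-\beta H_A(1)}\le3^rz_1^{-N}e^{2N\tau\cosh9h}.
\label{eq:cost}
\end{equation}

The gain in Eq.~(\ref{eq:gain}) is a factor $e^{-2h}$ per cell. Every $h$-dependent loss is a factor per particle, which a small fugacity can absorb. Taking $h=4$ and summing over $N\ge1$, we obtain
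\begin{equation}
|w(X)|\le(6e^{-8})^{|X|}\qquad\text{for}\quad|z|\le z_0=\tfrac12z_1e^{-72-2\tau\cosh36}.
\label{eq:wbound}
\end{equation}

We now use the theorem of Koteck\'y and Preiss \cite{KP}. Its hypothesis is that $\sum_{X'}|w(X')|e^{|X'|}\le|X|$ for every polymer $X$, where $X'$ runs over the polymers that overlap $X$ or share a face with it. It concludes that $\mathcal Z(V)\neq0$ and that $\ln\mathcal Z(V)$ is a sum over connected clusters of polymers in $V$, with terms independent of $V$. The absolute values of the terms for clusters meeting a given cell sum to at most $1$.

At most $16^r$ polymers of size $r$ contain a given cell, as one sees by walking around a spanning tree. The hypothesis thus follows from $5\sum_{r\ge1}(96e^{-7})^r<1$. By translation invariance, only clusters that cross the boundary spoil extensivity. For a box of side $L\ge\ell$ there is therefore a function $p_a(z,\xi_1,\xi_2)$ with
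\begin{equation}
\left|L^{-d}\ln\mathcal Z\right|\le\ell^{-d},\qquad\left|L^{-d}\ln\mathcal Z-p_a\right|\le\frac{2d\,\ell^{1-d}}{L},
\label{eq:unif}
\end{equation}
uniformly in $a$, $|z|\le z_0$ and $|\xi_i|\le1$.

It remains to remove the cutoff. Fix $L$, $N$ and real $\xi_i$. Norm convergence of the resolvent implies norm convergence of $e^{-tH}$, and Eq.~(\ref{eq:few}) bounds $\Tr_Ne^{-tH}$ uniformly in $a$. Each coefficient of $z^N$ in $\mathcal Z$ therefore converges as $a\to0$. The functions $L^{-d}\ln\mathcal Z$ are analytic and uniformly bounded, so by Vitali's theorem they converge, with all derivatives, for $|z|<z_0$ and $|\xi_i|<1$. By Eq.~(\ref{eq:unif}), the limits $a\to0$ and $L\to\infty$ commute. Their common value $p$ is analytic and obeys $|p|\le\ell^{-d}$.

Finally, $\beta P=p(z,0,0)$ and $\beta\tilde C=\partial_\xi p(z,\xi,\xi)|_{\xi=0}$. Cauchy's estimate gives $|b_n|,|b_n'|\le(2\pi\tau)^{d/2}z_0^{-n}$. With Eq.~(\ref{eq:tau}), this proves Eq.~(\ref{eq:main}).

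\section{The Correspondence at the Next Order}
\label{sec:next}

Since the limits commute, the $b_n$ can be evaluated from the few-body problem in infinite space in the usual way. The leading interaction shifts are known \cite{BU,Drut,Maki}:
\begin{equation}
\sqrt3\,\delta b_3^{1D}=\delta b_2^{2D}\equiv b=e^{\beta E_B}-\int_0^\infty\frac{d\epsilon}{\epsilon}\frac{e^{-\beta\epsilon}}{\ln^2(E_B/\epsilon)+\pi^2}.
\end{equation}
At weak coupling, $\beta E_B\to0$, one has $b\simeq1/\ln(1/\beta E_B)$.

At the next order an extra fermion can be exchanged with its twin in the interacting cluster. The dimensionless exchange kernels are
\begin{equation}
K^{1D}(p,q)=\frac{1}{\sqrt{4+3p^2+3q^2+2pq}},\qquad K^{2D}(p,q)=\frac{1}{1+p^2+q^2+p\cdot q},
\label{eq:K}
\end{equation}
acting with the measure $\int_q=\int d^dq/(2\pi)^d$. Let $u(p)=\ln(1+\theta p^2)$ with $\theta=(\nu+1)/2\nu$. In Appendix \ref{app:b4} we derive
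\begin{equation}
\delta b_{\nu+1}=(d+1)\sum_{r\ge1}\frac{(-1)^{r-1}}{r}\int_{\mathcal C}\frac{ds}{2\pi i}\frac{e^{\beta s}}{s}\,\frac{dt_r}{dx},\qquad
t_r(x)=\Tr\left[\left(\frac{\gamma_d}{x+u}K\right)^r\right],
\label{eq:series}
\end{equation}
where $x=\ln(s/E_B)$ and the derivative is taken inside the trace. The contour $\mathcal C$ comes from $-\infty$ below the negative axis, circles the origin at a sufficiently large radius, and returns above the axis. The series converges geometrically for every $\beta E_B$. Its first two terms give
\begin{align}
\delta b_4^{1D}&=-\sqrt{\frac32}\,b+\left(\frac{3\pi}{2\sqrt2}-\sqrt{\frac32}\ln12\right)b^2+O(b^3),
\label{eq:b4}\\
\delta b_3^{2D}&=-b+(2-\ln4)\,b^2+O(b^3).
\label{eq:b3}
\end{align}
The first term of Eq.~(\ref{eq:b4}) is the semiclassical result $\delta b_4=-(3/\sqrt2)\delta b_3$ of Ref.~\cite{Czejdo}. Eq.~(\ref{eq:b3}) is the weak coupling form of the coefficient computed numerically in Ref.~\cite{Ngam}.

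Let $\tilde C_3$ and $\tilde C_2$ be the contact densities in one and two dimensions, at equal $z$, $T$ and $E_B$. Since $b'>0$, Eq.~(\ref{eq:main}) gives
\begin{equation}
\tilde C_3=\frac{\sqrt3}{2}z\lambda_T\tilde C_2\left[1+\Delta\,z+O(z^2)\right],\qquad
\Delta=\frac{\sqrt3\,(\delta b_4^{1D})'-(\delta b_3^{2D})'}{b'},
\label{eq:corr}
\end{equation}
where the bracket is a convergent power series near $z=0$. The prefactor is the relation of Ref.~\cite{Maki}, which is now established for the many-body gases with a bounded error. The remainders in Eqs.~(\ref{eq:b4}) and (\ref{eq:b3}) may be differentiated, as shown in Appendix \ref{app:b4}, and we find
\begin{equation}
\Delta=1-\frac{3}{\sqrt2}+\left(\frac{3\sqrt6\,\pi}{2}-3\sqrt2\ln12-4+4\ln2\right)b+O(b^2).
\label{eq:Delta}
\end{equation}

The constant $1-3/\sqrt2$ comes from the Fermi statistics of the ideal gases, and it could be absorbed into the prefactor. The coefficient of $b$ is approximately $-0.227$ and cannot be absorbed. Indeed, choose two binding energies with $\Delta_1\ne\Delta_2$. The corresponding values of $\tilde C_3/\tilde C_2$ have the ratio $1+(\Delta_1-\Delta_2)z+O(z^2)$, which differs from $1$ for all small $z>0$. Thus \emph{no relation $\tilde C_3=f(z)\lambda_T\tilde C_2$ holds with $f$ independent of $E_B$.} The argument is unchanged if the two dimensional fugacity is replaced by any coupling-independent function $z+O(z^2)$.

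\section{The Bulk Viscosity}
\label{sec:bulk}

The bulk viscosity is determined by the fluctuations of $\delta\hat C=\hat C-\langle\hat C\rangle$ \cite{Nishida,Maki}. In terms of eigenstates with grand canonical probabilities $\rho_m$,
\begin{equation}
\zeta(\omega)=\frac{4\pi}{d^2L^d}\frac{1-e^{-\beta\omega}}{\omega}\sum_{m,n}\rho_m|\langle n|\delta\hat C|m\rangle|^2\delta(\omega-E_n+E_m),
\end{equation}
where we keep the weight at $\omega=0$. For $0<t<\beta$ we integrate against a positive kernel:
\begin{equation}
M(t)=\int\frac{d\omega}{\pi}\,\zeta(\omega)\,\frac{(1-e^{-t\omega})(1-e^{-(\beta-t)\omega})}{\omega\,(1-e^{-\beta\omega})}.
\end{equation}
Duhamel's formula gives $\partial_{\xi_1}\partial_{\xi_2}\ln\mathcal Z=\int_0^tdt_1\int_t^\beta dt_2\,\langle\delta\hat C(t_2)\delta\hat C(t_1)\rangle$ at $\xi_i=0$, in imaginary time. Inserting eigenstates and taking the limits of section \ref{sec:conv}, we obtain
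\begin{equation}
M(t)=\frac{4}{d^2}\,\partial_{\xi_1}\partial_{\xi_2}p\,\Big|_{\xi_1=\xi_2=0}.
\end{equation}
The virial series of $M(t)$ therefore converges for $|z|<R$, uniformly in $t$.

Its first term comes from the $\nu$-body sector. There the center of mass contributes $\nu^{d/2}/\lambda_T^d$ per unit volume, and the relative Hamiltonians of the two gases coincide for each $\xi$ \cite{Drut}. Hence, for each $t$,
\begin{equation}
M^{1D}(t)=2\sqrt3\,z\lambda_TM^{2D}(t)\,[1+O(z)].
\end{equation}
This is the viscosity relation of Ref.~\cite{Maki} in integrated form, with all higher orders bounded. It does not control $\zeta$ at a single frequency. In particular it does not apply to the static limit, where pinch singularities are known to change the fugacity counting in two dimensions \cite{Fujii}.

\section{Conclusions}
\label{sec:conc}

We have shown that the anomalous one dimensional Fermi gas is stable, and that the virial expansions of both anomalous gases converge in the zero-range limit at every coupling. The anomaly correspondence is therefore the first term of a convergent series. The next term depends on the binding energy, which answers the question raised in Ref.~\cite{Maki}: the mapping is not exact once many-body effects enter. The results are collected in Table \ref{tab:dict}.

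We have not evaluated the constants, and the radius our proof provides is far too small to serve as a practical error bar. The proof also says nothing about the degenerate regime. However, the cluster estimate uses only on-site interactions, nearest-neighbor hopping and Eq.~(\ref{eq:ZA}). A natural next problem is to prove that bound for the unitary Fermi gas in three dimensions.

\begin{table}[h]
\begin{tabular}{|c|c|c|}
\hline
Ratio & Leading order \cite{Drut,Maki} & Correction factor\\ \hline
$\delta P^{1D}/\delta P^{2D}$ & $(\sqrt3/2)\,z\lambda_T$ & $1+[1-3/\sqrt2-0.114\,b+O(b^2)]\,z+O(z^2)$\\ \hline
$\tilde C_3/\tilde C_2$ & $(\sqrt3/2)\,z\lambda_T$ & $1+[1-3/\sqrt2-0.227\,b+O(b^2)]\,z+O(z^2)$\\ \hline
$M^{1D}(t)/M^{2D}(t)$ & $2\sqrt3\,z\lambda_T$ & $1+O(z)$\\ \hline
\end{tabular}
\caption{The anomaly correspondence beyond leading order. Here $\delta P$ is the interaction shift of the pressure, $\tilde C$ is the contact density, $M(t)$ is the integrated bulk viscosity, and $b=\delta b_2^{2D}$. Decimal coefficients are rounded. Each correction factor is a convergent power series near $z=0$.}
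\label{tab:dict}
\end{table}

\appendix

\section{Proof of the Few-Body Bound}
\label{app:few}

The argument adapts the treatment of point interactions in Ref.~\cite{DFT} to a lattice with walls. We label the $n$ particles and fix their components.

Extend the wave function in each coordinate, evenly for Neumann walls and oddly for Dirichlet walls, to a torus of side $L'=2L$ or $L'=2(L+a)$ respectively. The coincidence set of each interacting $\nu$-tuple unfolds into four planes. They are $x_i=\pm x_j=\pm x_k$ for $d=1$, and $x_i=(\pm x_j^1,\pm x_j^2)$ for $d=2$. For Neumann walls the four planes have no common site. For Dirichlet walls they meet only where odd functions vanish.

Let $B_\alpha$ restrict a function to the plane $\alpha$, and let $B$ collect all the $B_\alpha$. Then $H$ is the restriction of the periodic operator $H_0+gB^\dagger B$ to the subspace with the required parity and antisymmetry. Both terms preserve that subspace. With $G=(H_0+s)^{-1}$,
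\begin{equation}
(H_0+gB^\dagger B+s)^{-1}=G+GB^\dagger\Phi^{-1}BG,\qquad\Phi=-\frac1g-BGB^\dagger,
\label{eq:res}
\end{equation}
and this operator is positive if $\Phi>0$.

The plane $\alpha$ conserves the spectator momenta and the signed total momentum of its $\nu$ particles. We call these $k_\alpha$, reduce all momenta to the Brillouin zone, and put $\omega_\alpha^2=s+|k_\alpha|^2$. At fixed $k_\alpha$, two momentum components $q=(q_1,q_2)$ remain free. Up to phases,
\begin{equation}
(B_\alpha\psi)(k_\alpha)=\frac{1}{L'}\sum_q\psi(k),\qquad G(k)\le\frac{\kappa}{\omega_\alpha^2+q^2}.
\end{equation}
The momentum spacing is at most $\pi\sqrt s$, so
\begin{equation}
\|B_\alpha G^{3/2}B_\alpha^\dagger\|\le\kappa s^{-1/2}.
\label{eq:BG}
\end{equation}

\emph{Diagonal blocks.} The operator $B_\alpha GB_\alpha^\dagger$ has a positive, translation invariant kernel in position space. Its norm is thus its value at $k_\alpha=0$, which is a Riemann sum for $I(s)$. The gradient of the summand is at most $\kappa(q^2+s)^{-3/2}$, so the sum differs from $I(s)$ by at most $\kappa/(L'\sqrt s)\le\kappa$. The integrand of $I(E_B)-I(s)$ is positive, and it is at least $1/(\kappa q^2)$ for $E_B\le q^2\le s$. Hence
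\begin{equation}
\Phi_{\alpha\alpha}\ge\kappa^{-1}\ln(s/E_B)-\kappa.
\label{eq:diag}
\end{equation}

\emph{Off-diagonal blocks.} Let $\alpha'\ne\alpha$. We can choose $q_1$ so that one component of $k_{\alpha'}$ equals $mq_1+k_0$, with $m\in\{\pm1,\pm2\}$ and $k_0$ fixed by $k_\alpha$. If the two planes involve different particles, take $q_1$ from a particle that is in $\alpha$ but not in $\alpha'$. If they involve the same particles, take a component whose relative sign is reversed.

For any $\Omega\ge\sqrt s$ we then have
\begin{equation}
\frac{1}{L'^2}\sum_q\frac{\omega_{\alpha'}^{-1/2}}{\Omega^2+q^2}
\le\frac{\kappa}{L'}\sum_{q_1}\frac{(s+|mq_1+k_0|^2)^{-1/4}}{\sqrt{\Omega^2+q_1^2}}\le\kappa\,\Omega^{-1/2}.
\label{eq:fibre}
\end{equation}
To see the last step, note that $mq_1+k_0$ takes each value in the zone at most twice. The numerator, summed over $|q_1|\le2^j\Omega$ and divided by $L'$, is therefore at most $\kappa(2^j\Omega)^{1/2}$. Summing the dyadic shells $j\ge0$ gives the bound.

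The Cauchy-Schwarz inequality now gives
\begin{align}
|\langle f,B_\alpha GB_{\alpha'}^\dagger f'\rangle|^2
&\le\left[\frac{1}{L'^2}\sum_k|f(k_\alpha)|^2\sqrt{\frac{\omega_\alpha}{\omega_{\alpha'}}}\,G\right]
\left[\frac{1}{L'^2}\sum_k|f'(k_{\alpha'})|^2\sqrt{\frac{\omega_{\alpha'}}{\omega_\alpha}}\,G\right]\nonumber\\
&\le\kappa\|f\|^2\|f'\|^2,
\label{eq:schur}
\end{align}
where Eq.~(\ref{eq:fibre}) is used with $\Omega=\omega_\alpha$, and again with $\alpha$ and $\alpha'$ exchanged.

The number of planes is bounded in terms of $n$. By Eqs.~(\ref{eq:diag}) and (\ref{eq:schur}), $\Phi\ge\kappa^{-1}\ln(s/E_B)$ once $\ln(s/E_B)\ge\kappa_n$. Eq.~(\ref{eq:BG}) gives $GB^\dagger BG\le\kappa_n(G/s)^{1/2}$. Inserting both into Eq.~(\ref{eq:res}), we find
\begin{equation}
0<(H+s)^{-1}\le G+\eta\,(G/s)^{1/2}.
\end{equation}
The min-max principle on the physical subspace yields Eq.~(\ref{eq:few}).

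\emph{Continuum limit.} Fix a Dirichlet box and a large $s$. Label momenta by integers, and extend all operators by zero outside the Brillouin zone. Then $G$ converges in norm as $a\to0$. By Eq.~(\ref{eq:BG}), the part of $BG$ with $|k|>\Lambda$ has norm $O(\Lambda^{-1/2})$ uniformly in $a$. Hence $BG$ converges in norm to a compact operator.

Each entry of $\Phi_{\alpha\alpha}$ consists of the constant $-\xi/\gamma_d$, a difference of two integrals, and the error of a Riemann sum. The last two are dominated by $|q|^{-3}$ at large $q$, so the entry converges. Thus $\Phi_{\alpha\alpha}^{-1}$ converges strongly.

For the off-diagonal blocks, take $f$ supported on one value of $k_\alpha$. Eq.~(\ref{eq:fibre}) with $\Omega=\Lambda$ shows that the terms with $|k|>\Lambda$ contribute $O(\Lambda^{-1/2})$ to the first bracket of Eq.~(\ref{eq:schur}), uniformly in $a$. The finitely many other terms converge, so these blocks converge strongly.

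Expanding $\Phi^{-1}$ in the off-diagonal blocks shows that it too converges strongly. Since the limit of $BG$ is compact, Eq.~(\ref{eq:res}) converges in norm.

\section{Calculation of the Fourth Virial Coefficient}
\label{app:b4}

We use the resolvent form of the few-body traces; a related diagrammatic method is given in Refs.~\cite{Leyronas,Ngam}. The shift $\delta b_{\nu+1}$ comes from $\nu$ equivalent sectors, each with two particles of one component and one of every other.

In such a sector, let $\mathcal P$ exchange the identical pair, and let $B_1$ be one of the two contacts. On antisymmetric states Eq.~(\ref{eq:res}) reduces to
\begin{equation}
\Phi=D+K_s,\qquad D=-\frac1g-B_1GB_1^\dagger,\qquad K_s=B_1\mathcal PGB_1^\dagger.
\end{equation}
Take zero total momentum, and let $p$ and $q$ be the momenta of the identical pair. In the continuum $D=\gamma_d^{-1}\ln[(s+\theta p^2)/E_B]$. In two dimensions $K_s=(s+p^2+q^2+p\cdot q)^{-1}$. In one dimension
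\begin{equation}
K_s=\int\frac{dk}{2\pi}\,\frac{1}{s+\frac12p^2+\frac12q^2+\frac14(p+q)^2+k^2}.
\end{equation}
At $s=1$ these are the kernels of Eq.~(\ref{eq:K}).

Since $\partial_s\Phi=BG^2B^\dagger$, the interaction changes the trace of the resolvent by $\Tr\Phi^{-1}\partial_s\Phi$. The disconnected part, a $\nu$-body cluster times a free particle, is $\Tr D^{-1}\partial_sD$. The Laplace transform in $\beta$ of the connected relative partition function is therefore
\begin{equation}
\Tr\left[\Phi^{-1}\partial_s\Phi-D^{-1}\partial_sD\right]=\sum_{r\ge1}\frac{(-1)^{r-1}}{r}\Tr\partial_s(D^{-1}K_s)^r.
\end{equation}
Rescaling momenta by $\sqrt s$ turns each trace into $s^{-1}dt_r/dx$. For $r=1$ the rescaling produces a surface term, which vanishes as the inverse logarithm of the momentum cutoff. The center of mass supplies the factor $(\nu+1)^{d/2}=d+1$. Inverting the Laplace transform gives Eq.~(\ref{eq:series}).

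\emph{Convergence.} The operator $K$ is bounded, by the estimate leading to Eq.~(\ref{eq:schur}). Completing the square in $q$ gives
\begin{equation}
\int_qK(p,q)^2=\frac{e^{-u(p)/2}}{4\sqrt3}\quad(d=1),\qquad\int_qK(p,q)^2=\frac{e^{-u(p)}}{4\pi}\quad(d=2).
\end{equation}
Changing variables from $p$ to $u$, we have for any function $\phi$
\begin{equation}
\gamma_d^2\int_p\int_qK(p,q)^2\,\phi(u(p))=\int_0^\infty du\,m_d(u)\,\phi(u),\qquad
m_1=\frac{3\pi}{2\sqrt2\sqrt{1-e^{-u}}},\quad m_2=\frac43.
\label{eq:measure}
\end{equation}
For $\re x\ge1$, both the operator norm and the squared Hilbert-Schmidt norm of $(x+u)^{-1}K$ are thus at most $\kappa/\re x$. For $r\ge2$ this gives $|t_r|\le(\kappa/\re x)^{r-1}$. Cauchy's estimate on a disk of radius $\frac12\re x$ then gives, for $\re x\ge2$,
\begin{equation}
|dt_r/dx|\le(\kappa_*/\re x)^r,
\label{eq:tr}
\end{equation}
with a numerical constant $\kappa_*\ge1$.

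We choose the radius of $\mathcal C$ to be $\max(1/\beta,\,e^{2\kappa_*}E_B)$. Then $\re x\ge2\kappa_*$ on and outside the contour. The series converges geometrically there to an analytic function, which also justifies deforming the inversion contour into $\mathcal C$.

\emph{Weak coupling.} In the first trace we substitute $y=2\,\mathrm{arsinh}(\sqrt2|p|)$ for $d=1$, and $y=\ln(1+3p^2)$ for $d=2$. This gives
\begin{equation}
\frac{dt_1}{dx}=-\gamma_d\int_p\frac{K(p,p)}{(x+u)^2}=-A_d\int_0^\infty\frac{dy}{(x+u)^2},\qquad A_1=\frac{\sqrt6}{4},\quad A_2=\frac13,
\end{equation}
with $u=\ln[(5+\cosh y)/6]$ and $u=\ln[(3+e^y)/4]$ respectively. In both cases $u=y-l_d+O(e^{-y})$, where $l_1=\ln12$ and $l_2=\ln4$. For $\re x\to\infty$ at bounded $\mathrm{Im}\,x$,
\begin{equation}
\frac{dt_1}{dx}=-A_d\left(\frac1x+\frac{l_d}{x^2}\right)+O(x^{-3}).
\end{equation}

The second trace is
\begin{equation}
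\frac{dt_2}{dx}=-2\gamma_d^2\int_p\int_q\frac{K(p,q)^2}{[x+u(p)]^2[x+u(q)]}.
\end{equation}
At fixed $p$, put $q=e^{u(p)/2}q'$. The normalized weight $K^2d^dq$ is at most $\kappa(1+q'^2)^{-d}d^dq'$, and $|u(q)-u(p)|\le\kappa+2\left|\ln|q'|\right|$. The mean of $|u(q)-u(p)|$ is thus bounded uniformly in $p$, and replacing $u(q)$ by $u(p)$ costs $O(x^{-3})$. Since $m_d(u)-m_d(\infty)$ is integrable, Eq.~(\ref{eq:measure}) gives
\begin{equation}
\frac{dt_2}{dx}=-\frac{m_d(\infty)}{x^2}+O(x^{-3}).
\end{equation}
By Eq.~(\ref{eq:tr}), the terms with $r\ge3$ sum to $O(x^{-3})$.

At weak coupling the contour has radius $1/\beta$, and $x=\ln(1/\beta E_B)+\ln\beta s$. The integral $\int_{\mathcal C}ds\,e^{\beta s}x^{-j}/(2\pi is)$ equals $b$ for $j=1$, from the pole at $s=E_B$ and the cut. For general $j$ it equals $b^j[1+O(b)]$. Therefore
\begin{equation}
\delta b_{\nu+1}=(d+1)\left[-A_d\,b+\left(\tfrac12m_d(\infty)-A_dl_d\right)b^2\right]+O(b^3),
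\end{equation}
which is Eqs.~(\ref{eq:b4}) and (\ref{eq:b3}).

The derivative $E_B\,\partial/\partial E_B$ acts on the integrand as $-\partial_x$. The $O(x^{-3})$ remainders are analytic, so their derivatives are $O(x^{-4})$. Together with $b'=b^2[1+O(b)]$, this gives Eq.~(\ref{eq:Delta}).

\begin{thebibliography}{99}
\bibitem{Rosch} L. P. Pitaevskii and A. Rosch, Phys. Rev. A \textbf{55}, R853 (1997).
\bibitem{Olshanii} M. Olshanii, H. Perrin, and V. Lorent, Phys. Rev. Lett. \textbf{105}, 095302 (2010).
\bibitem{Hofmann} J. Hofmann, Phys. Rev. Lett. \textbf{108}, 185303 (2012).
\bibitem{Drut} J. E. Drut, J. R. McKenney, W. S. Daza, C. L. Lin, and C. R. Ord\'o\~nez, Phys. Rev. Lett. \textbf{120}, 243002 (2018).
\bibitem{Maki} J. Maki and C. R. Ord\'o\~nez, Phys. Rev. A \textbf{100}, 063604 (2019), arXiv:1910.06516.
\bibitem{Nishida} Y. Nishida, Ann. Phys. \textbf{410}, 167949 (2019).
\bibitem{Czejdo} A. J. Czejdo, J. E. Drut, Y. Hou, J. R. McKenney, and K. J. Morrell, arXiv:2003.04958.
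\bibitem{McKenney} J. R. McKenney, A. Jose, and J. E. Drut, arXiv:2003.01616.
\bibitem{Ngam} V. Ngampruetikorn, J. Levinsen, and M. M. Parish, Phys. Rev. Lett. \textbf{111}, 265301 (2013).
\bibitem{Shill} C. R. Shill and J. E. Drut, Phys. Rev. A \textbf{98}, 053615 (2018).
\bibitem{Hou} Y. Hou, A. J. Czejdo, J. DeChant, C. R. Shill, and J. E. Drut, Phys. Rev. A \textbf{100}, 063627 (2019).
\bibitem{Ginibre} J. Ginibre, J. Math. Phys. \textbf{6}, 238 (1965).
\bibitem{Poghosyan} S. Poghosyan and D. Ueltschi, J. Math. Phys. \textbf{50}, 053509 (2009).
\bibitem{Brydges} D. Brydges and P. Federbush, Commun. Math. Phys. \textbf{49}, 233 (1976).
\bibitem{Goto} Y. Goto, \emph{Stability and thermodynamic limit of $N+M$ fermion systems with point interactions}, arXiv:2612.22150.
\bibitem{Dyson} F. J. Dyson and A. Lenard, J. Math. Phys. \textbf{8}, 423 (1967).
\bibitem{Lundholm} D. Lundholm and R. Seiringer, Lett. Math. Phys. \textbf{108}, 2523 (2018).
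\bibitem{Combes} J. M. Combes and L. Thomas, Commun. Math. Phys. \textbf{34}, 251 (1973).
\bibitem{Bhatia} R. Bhatia, \emph{Matrix Analysis} (Springer, New York, 1997).
\bibitem{KP} R. Koteck\'y and D. Preiss, Commun. Math. Phys. \textbf{103}, 491 (1986).
\bibitem{BU} E. Beth and G. E. Uhlenbeck, Physica \textbf{4}, 915 (1937).
\bibitem{Fujii} K. Fujii and T. Enss, arXiv:2208.03353.
\bibitem{DFT} G. F. Dell'Antonio, R. Figari, and A. Teta, Ann. Inst. H. Poincar\'e Phys. Th\'eor. \textbf{60}, 253 (1994).
\bibitem{Leyronas} X. Leyronas, Phys. Rev. A \textbf{84}, 053633 (2011).
\end{thebibliography}

\end{document}
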